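\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rcr}{r^*}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The exact clustering transition of random constraint satisfaction problems with growing domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where the solution space of model RB breaks into clusters. The model has $N$ variables with $N^\alpha$ values each, and $rN\ln N$ constraints of length $k$ and tightness $p$. For all $k\ge2$, $\alpha>0$ and $0<p<1$, we prove that the satisfiability transition is at $\rcr=-\alpha/\ln(1-p)$ and the clustering transition is at $\rcr/k$, and we find the leading finite-size correction to the latter. Below $\rcr/k$ all solutions form one cluster, and Glauber dynamics mixes in polynomial time from every initial solution. Above $\rcr/k$ almost all solutions lie in well-separated frozen clusters, and the complexity equals the full entropy. For $\alpha>1/k$ we also obtain the size of a typical cluster, $\exp(N^{\gamma+o(1)})$ with an explicit $\gamma<1$, and the density at which typical solutions become isolated.
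\end{abstract}

\maketitle

\section{Introduction}

A constraint satisfaction problem (CSP) asks for values of $N$ discrete variables that obey a list of local constraints. When the constraints are random, the solutions are the zero-energy states of a diluted spin glass. The cavity method predicts that, as constraints are added, these states first form one large cluster, then split into many clusters, and finally disappear \cite{KMRSZ}. The splitting is of particular interest because local dynamics cannot pass from one cluster to another.

Parts of this picture are rigorous for CSPs with a fixed domain. They include shattering in $k$-SAT and coloring \cite{ACO}, the freezing threshold of coloring \cite{Molloy}, and, recently, sampling of $k$-SAT solutions up to the reconstruction threshold \cite{SAT1,SAT2}.

Model RB \cite{XL} is the standard random CSP whose domain grows with $N$. Xu, Zhang, Liu and Gong \cite{XZLG} proved that its solutions are clustered, without condensation, in an interval $(\hat r,\rcr)$ below the satisfiability transition. They left open where clustering begins and where clusters freeze. Xu and Zhang \cite{XZ} later showed that a planted solution is cut off from all distant solutions once $r>\alpha/(kp)$, and proposed that it lies in a giant cluster below that value. We show that clustering and freezing both begin at $\rcr/k$, which is strictly smaller than $\hat r$ and $\alpha/(kp)$. For $k=2$, $\alpha=0.8$, $p=0.4$, the example used in both papers, the earlier values are $0.8815\rcr$ and $0.6385\rcr$, and the transition is at $0.5\rcr$.

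Our contributions are the following.
\begin{itemize}
\item On the static side, we prove the satisfiability threshold with no condition on the parameters (Theorem~\ref{t:count}). We locate the clustering transition to second order (Theorem~\ref{t:cluster}) and compute the size of typical clusters (Theorem~\ref{t:size}).
\item On the dynamical side, we prove polynomial mixing throughout $r<\rcr/k$ and compute the exponent of the relaxation time (Theorem~\ref{t:glauber}).
\end{itemize}

Section~\ref{s:model} defines the model and reviews its known transitions. Section~\ref{s:main} contains the results and their proofs, and Sec.~\ref{s:end} discusses what remains open. Three auxiliary lemmas are proved in the appendices.

\section{Model RB and phase transitions}\label{s:model}

Fix $k\ge2$, $\alpha>0$ and $0<p<1$. Each of $N$ variables takes values in $D=\{1,\dots,d\}$, where $d=N^\alpha$. An instance has $M=rN\ln N$ independent constraints, each generated in two steps.
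\begin{enumerate}
\item Its scope $a$ is a uniformly random set of $k$ variables.
\item Its set $Q_a\subset D^k$ of forbidden tuples is uniformly random among the sets of size $pd^k$.
\end{enumerate}
We use the same letter for a constraint and its scope, and we treat $d$, $pd^k$ and $M$ as integers. The abbreviation w.h.p.\ means with probability tending to $1$ as $N\to\infty$. Put
\begin{equation}
q=1-p,\qquad \lambda=-\ln q,\qquad \rcr=\alpha/\lambda,\qquad T=\rcr\ln N,\qquad \Delta=kr\ln N .
\end{equation}
Thus $\Delta$ is the average degree of a variable. Since $dq^T=1$, $T$ is the number of constraints that leave a variable one admissible value on average. We always assume $r=O(1)$.

Let $\cS$ be the set of solutions and $X=|\cS|$. Then
\begin{equation}
\E(X)=d^Nq^M=N^{(\alpha-\lambda r)N},
\end{equation}
so for fixed $r>\rcr$ there is w.h.p.\ no solution. Xu and Li \cite{XL} proved that solutions exist for $r<\rcr$ when $\alpha>1/k$ and $p\le1-1/k$. Liu, Xu and Zhou \cite{LXZ} relaxed these conditions to $\alpha>1/(2k-1)$ and $k\ge\lambda/p$. They showed that the plain second moment method goes no further, and asked whether smaller domains can be treated.

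The clustering proof in Ref.~\cite{XZLG} finds a range of distances at which the expected number of pairs of solutions vanishes. It gives the bound $\Sigma\ge(\alpha-\lambda r)/2-o(1)$ for $\hat r<r<\rcr$, where the complexity $\Sigma$ is the logarithm of the number of clusters divided by $N\ln N$. Reference~\cite{XZ} applies the first moment method around a planted solution. Besides the value $\alpha/(kp)$, it shows that this solution is isolated for $r>(1+\alpha)/(kp)$.

The density $\rcr/k$ has appeared before in an algorithmic setting. Li, Liu and Xu \cite{LLX} identified it as the threshold for backtrack-free search. Our Lemmas~\ref{l:graph}(ii) and \ref{l:list} are quantitative versions of their width and consistency estimates.

\section{Solution space structure of model RB}\label{s:main}

Two solutions are \emph{adjacent} if they differ in one variable, and a \emph{cluster} is a connected component of $\cS$. A variable is \emph{frozen} in a cluster if it is constant on it. Distances are Hamming distances. A property holds for \emph{almost all} solutions if w.h.p.\ it holds for a fraction $1-o(1)$ of them.

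We first collect some facts about the instance. Each degree is binomial with parameters $M$ and $k/N$. Hence $P(\deg v=j)=(1+o(1))e^{-\Delta}\Delta^j/j!$ for $j=O(\ln N)$. For fixed $r$ and $s>0$, the probability of the tail beyond $s\ln N$ (the lower tail if $s<kr$, the upper tail if $s>kr$) is $N^{-J(s)+o(1)}$, where
\begin{equation}
J(s)=kr-s+s\ln\frac{s}{kr}.
\end{equation}
The degrees are sums of independent indicator vectors of uniform $k$-sets, so they are negatively associated \cite{JP}. The number of variables in a given tail therefore has variance at most its mean. If that mean diverges, the number is w.h.p.\ at least half of it.

Let $e(U)$ be the number of constraints contained in a set $U$ of variables.

\begin{lemma}\label{l:graph}
(i) W.h.p.\ no two variables share more than two constraints. For fixed $b>0$, w.h.p.\ $e(U)<2|U|$ whenever $1\le|U|\le N^{1-b}$.

(ii) Let $y>0$, $\beta\in[0,1)$ and $\tau\in(0,1)$ depend on $N$ and satisfy $\Delta\le2y$, $(1-\beta)\Delta\le(1-\tau)y$ and $\tau^2y\to\infty$. Then w.h.p.\ $k\,e(U)<y|U|$ whenever $1\le|U|\le(1-\beta)N$.
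\end{lemma}

A \emph{test} at a variable $v$ consists of a constraint $a\ni v$ and values for the other variables of $a$. A value of $v$ \emph{passes} the test if the resulting tuple is not in $Q_a$. Put $\Lambda=\ln^3N$.

\begin{lemma}\label{l:list}
Fix $C$. W.h.p., for every variable $v$ and every set of $j\le C\ln N$ distinct tests at $v$, the number $L$ of values passing all of them satisfies
\[
|L-dq^j|\le\sqrt{dq^j\Lambda}+\Lambda .
\]
In particular $L\le3\max\{\Lambda,dq^j\}$, and $L>0$ if $dq^j\ge4\Lambda$.
\end{lemma}

Lemma~\ref{l:list} holds for all values of the neighbors at once. This will allow us to treat every solution below the transition, including atypical ones.

\subsection{Number of solutions}

\begin{theorem}\label{t:count}
Fix $\varepsilon>0$ and let $r\le\rcr-\varepsilon$. There is a constant $c>0$ such that w.h.p.
\begin{equation}
X\ge\E(X)\exp(-N^{1-c}).
\end{equation}
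In particular, the satisfiability transition is at $\rcr$ for all $k$, $\alpha$ and $p$. If $\alpha>1/k$, then moreover $X/\E(X)\to1$ in probability.
\end{theorem}

Following an idea of Frieze \cite{Frieze}, we combine a weak second moment bound with concentration. This gives assignments that violate few constraints. We then remove the violations with the following result of Frankston, Kahn, Narayanan and Park \cite[Theorem 1.6]{FKNP}.

A non-empty family $\mathcal H$ of subsets of a finite set $\Omega$, with repetitions allowed, is \emph{$\rho$-spread} if every $G\subseteq\Omega$ lies in at most $\rho^{-|G|}|\mathcal H|$ members. There is an absolute constant $K_0$ with the following property. If $\mathcal H$ is $\rho$-spread and its members have at most $m$ elements, then a uniformly random subset of $\Omega$ of size $(K_0\rho^{-1}\ln m)|\Omega|$ contains a member with probability tending to $1$ as $m\to\infty$.

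\emph{Two rounds of allowed tuples.} Put $\theta=1-\varepsilon/(2\rcr)$, fix $b$ with $0<3b<\min\{1,\alpha(1-\theta)\}$, and set
\[
n=\lceil N^b\rceil,\qquad m=\lceil N^{1-b/2}\rceil,\qquad \eta=N^{-b/3},\qquad q_1=q-2\eta .
\]
By Lemma~\ref{l:graph}, with $\beta=0$ and $y=k\theta T$ in part (ii), the scopes w.h.p.\ satisfy
\begin{equation}\label{e:sparse}
e(U)\le\theta T|U|\ \text{ for all }U,\qquad e(U)<2|U|\ \text{ for }1\le|U|\le km .
\end{equation}
Fix such scopes, and let $\Omega$ be the set of the $Md^k$ pairs (constraint, tuple). Let $A_1$ and $A_2$ be independent random subsets of $\Omega$ that contain each element independently with probability $q_1$ and $\eta$, respectively. By Hoeffding's inequality, w.h.p.\ no constraint has more than $qd^k$ tuples in $A_1\cup A_2$. Adjusting each constraint uniformly at random to exactly $qd^k$ allowed tuples produces model RB. So we may assume that every element of $A_1\cup A_2$ is allowed.

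For an assignment $\sigma$, let $F(\sigma)\subseteq\Omega$ consist of the pairs used by $\sigma$ that are not in $A_1$. If $F(\sigma)\subseteq A_2$, then $\sigma$ is a solution.

\emph{Near-solutions in boxes.} Choose $n$ disjoint subsets of $D$ of size $d_1=\lfloor d/n\rfloor$. A \emph{box} is the set of assignments obtained by restricting each variable to one of these subsets. There are $n^N$ disjoint boxes.

Let $Z$ count the $\sigma$ in a given box with $F(\sigma)=\emptyset$, so that $\E(Z)=d_1^Nq_1^M$. Two assignments that agree exactly on $U$ are both counted with probability $q_1^{2M-e(U)}$. By \eqref{e:sparse} and $q_1^{-T}=(1+o(1))d$,
\begin{equation}
\frac{\E(Z^2)}{\E(Z)^2}\le\sum_Ud_1^{-|U|}q_1^{-e(U)}\le\Bigl(1+\frac{q_1^{-\theta T}}{d_1}\Bigr)^N\le\exp(N^{1-2b}).
\end{equation}
With $Y=\lceil\E(Z)/2\rceil$, the Paley--Zygmund inequality gives $P(Z\ge Y)\ge\frac14\exp(-N^{1-2b})$.

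Let $h$ be the least number of constraints on which $A_1$ must be changed to make $Z\ge Y$. It is a $1$-Lipschitz function of $M$ independent inputs. McDiarmid's inequality gives $P(h=0)\le\exp(-2\E(h)^2/M)$, so $\E(h)=O(N^{1-b}\sqrt{\ln N})$. A second application gives $P(h>m)=o(1)$. By Markov's inequality, w.h.p.\ at least half of the boxes contain $Y$ assignments with $|F(\sigma)|\le m$. Fix such an $A_1$, and take exactly $Y$ of these assignments from each such box. They form a set $\mathcal N$ with $|\mathcal N|\ge n^NY/2$.

\emph{Removing the violations.} The map $F$ takes at most $R=(|\Omega|+1)^m$ values on $\mathcal N$. Discard every $\sigma$ whose value $F(\sigma)$ has fewer than $|\mathcal N|/(2R)$ preimages in $\mathcal N$. The remaining set $\mathcal N'$ has at least $n^NY/4$ elements.

The family $(F(\sigma))_{\sigma\in\mathcal N'}$ is $(\sqrt n/4)$-spread. To see this, let $G$ be a non-empty subset of one of its members, and let $U$ be the union of the scopes occurring in $G$. Then $|U|\le km$ and $|G|\le e(U)<2|U|$. The condition $G\subseteq F(\sigma)$ determines $\sigma$ on $U$, which leaves at most $n^{N-|U|}$ boxes. It therefore holds for a fraction at most
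\[
4n^{-|U|}\le(4/\sqrt n)^{|G|}
\]
of $\mathcal N'$.

Since $\eta\gg n^{-1/2}\ln m$, w.h.p.\ $A_2$ contains a member of the family. All preimages of that member are solutions. Hence
\[
X\ge\frac{|\mathcal N|}{2R}\ge\frac{(nd_1)^Nq_1^M}{8R}\ge\E(X)\exp\bigl[-O(Nn/d+\eta M+m\ln N)\bigr],
\]
which proves the first claim with $c=b/4$.

\emph{The case $\alpha>1/k$.} Let $\mathcal G$ be the event \eqref{e:sparse}. The conditional mean of $X$ does not depend on the scopes, so $\E(X1_{\mathcal G})=(1-o(1))\E(X)$. Given the scopes, two assignments that agree exactly on $U$ are both solutions with probability at most $q^{2M-e(U)}$. Thus
\[
\E(X^21_{\mathcal G})/\E(X)^2\le\E\bigl(1_{\mathcal G}\,q^{-e(U)}\bigr),
\]
where $U$ contains each variable independently with probability $1/d$.

Write $|U|=u=xN$. This size has probability at most $(e/(xd))^u$, and for fixed $U$ we have $\E(q^{-e(U)})\le\exp(Mx^kp/q)$. Choose $\alpha'\in(1/k,\alpha)$.
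\begin{itemize}
\item The sizes with $x\le N^{-\alpha'}$ contribute at most $1+o(1)$ in total.
\item A size with $N^{-\alpha'}<x\le N^{-b}$ contributes at most $(e^2N^{\alpha'-\alpha})^u$, since $Mx^k=o(u)$.
\item A size with $x>N^{-b}$ contributes at most $(eN^{-2b})^u$, since $q^{-e(U)}\le d^{\theta u}$ on $\mathcal G$.
\end{itemize}
The sum is at most $1+o(1)$, and Chebyshev's inequality completes the proof. \hfill$\square$

\subsection{Clustering of solutions}\label{s:cl}

\begin{theorem}\label{t:cluster}
Fix $0<\varepsilon<1$.

(a) If $\Delta\le T+(1-\varepsilon)\sqrt{T\ln T}$, then w.h.p.\ $\cS$ is non-empty and connected.

(b) Let $\Delta\ge T+(1+\varepsilon)\sqrt{T\ln T}$ and $r\le\rcr-\varepsilon$. Then, for almost all solutions $\sigma$, fewer than $N/\sqrt T$ variables are unfrozen in the cluster of $\sigma$, and no solution is at distance between $N/\sqrt T$ and $2N/\sqrt T$ from $\sigma$. Moreover, w.h.p.\ $\Sigma=\alpha-\lambda r+o(1)$.
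\end{theorem}

In terms of the density, the transition is at
\begin{equation}
r_d=\frac{\rcr}{k}\left[1+(1+o(1))\sqrt{\frac{\ln\ln N}{\rcr\ln N}}\,\right].
\end{equation}
The correction has the same form as in the threshold for the $T$-core of a random graph at large $T$ \cite{PSW}. The gap in (b) shows that the transition stays in place if adjacent solutions may differ in up to $N/\sqrt T$ variables.

\emph{The connected phase.} Put $T_0=\lfloor T-(4/\lambda)\ln\ln N\rfloor$. By Lemma~\ref{l:list}, any $T_0+2$ tests at a variable are passed by a common value. The next lemma adapts a recoloring argument of Dyer, Flaxman, Frieze and Vigoda \cite{DFFV}.

\begin{lemma}\label{l:conn}
Assume the conclusions of Lemmas~\ref{l:graph}(i) and \ref{l:list}. Let $W$ be a set of variables and $A$ a set of constraints that meet $W$. Fix any values outside $W$. Suppose that $W$ can be ordered so that each variable is the last $W$-variable of at most $T_0$ constraints of $A$. Then the assignments to $W$ that satisfy $A$ form a non-empty connected set.
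\end{lemma}

We use induction on $|W|$, the empty set being trivial. Delete the last variable $w$ and the at most $T_0$ constraints of $A$ that contain it. Every solution of the smaller system extends to $w$.

Consider a step between two solutions of the smaller system, in which a variable $v$ changes. At most two constraints contain both $v$ and $w$, so the two solutions give at most $T_0+2$ distinct tests at $w$. Move $w$ to a value that passes all of them, and then change $v$. In this way every path lifts to the larger system. Two solutions that differ only at $w$ are adjacent, so the lemma follows. \hfill$\square$

For part (a), it suffices to show that every non-empty $U$ has a variable that lies in at most $T_0$ constraints contained in $U$. Removing such variables one by one then gives, in reverse, the required order of all variables. This property survives the deletion of constraints, so we may take $\Delta=T+(1-\varepsilon)\sqrt{T\ln T}$.

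For $T_0-\sqrt T\le j\le T_0$, Stirling's formula gives $P(\deg v=j)=T^{-1/2-(1-\varepsilon)^2/2+o(1)}$. Summing over $j$ gives $P(\deg v\le T_0)\ge2\beta$, where $\beta=T^{-(1-\varepsilon)/2}$. So w.h.p.\ at least $\beta N$ variables have degree at most $T_0$.

A set $U$ that violates the property contains none of these variables. It thus satisfies $|U|\le(1-\beta)N$ and $k\,e(U)\ge(T_0+1)|U|$. Lemma~\ref{l:graph}(ii), with $y=T_0+1$ and $\tau=\beta/2$, excludes such a set. The lemma applies because $\Delta/y=1+o(\beta)$ and $\beta^2T\to\infty$. This proves (a).

\emph{The frozen phase.} We use planting, as in Ref.~\cite{ACO}. In the planted model, $\sigma$ is uniform and the constraints are conditioned on $\sigma$ being a solution. This does not change the law of the scopes. For any property $\mathcal B$ of an instance and a solution,
\[
\E\bigl(\#\{\sigma\in\cS:\mathcal B\text{ holds}\}\bigr)=\E(X)\,P_{\rm pl}(\mathcal B).
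\]
By Theorem~\ref{t:count} and Markov's inequality, almost all solutions avoid $\mathcal B$ if $P_{\rm pl}(\mathcal B)\le e^{-N/\sqrt T}$. When $\alpha>1/k$, it is enough that $P_{\rm pl}(\mathcal B)=o(1)$.

Call $U$ \emph{loose} for $\sigma$ if each $v\in U$ can be given a value other than $\sigma_v$ that, with the rest of $\sigma$ unchanged, satisfies all constraints $a$ with $a\cap U=\{v\}$. The set on which another solution differs from $\sigma$ is loose, and a union of loose sets is loose.

List the cluster of $\sigma$, starting from $\sigma$, so that each later solution is adjacent to an earlier one. The union of the difference sets then grows by at most one variable at a time, and it ends at the set of unfrozen variables. Consequently, if no loose set has size $m$, then fewer than $m$ variables are unfrozen and no solution is at distance $m$ from $\sigma$.

Fix $U$ of size $m$, and let $n_v$ count the constraints with $a\cap U=\{v\}$. Different $v$ involve disjoint sets of constraints. In the planted model, a tuple other than the planted one is allowed with probability at most $q$. So for every $z\in[q,1]$,
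\[
P_{\rm pl}(U\text{ loose}\mid\text{scopes})\le\prod_{v\in U}\min\{1,q^{n_v-T}\}\le z^{\sum_vn_v-mT}.
\]
The sum $\sum_vn_v$ is binomial with mean
\[
m\Delta\binom{N-m}{k-1}\Big/\binom{N-1}{k-1}\ge m\Delta(1-km/N).
\]
Averaging over the scopes and summing over $U$ gives
\begin{equation}\label{e:loose}
P_{\rm pl}(\exists\text{ a loose set of size }m)\le\left[\frac{eN}{m}\exp\Bigl\{-(1-z)\Delta\Bigl(1-\frac{km}{N}\Bigr)-T\ln z\Bigr\}\right]^m .
\end{equation}

Take $z=1-\sqrt{\ln T/T}$ and $N/\sqrt T\le m\le2N/\sqrt T$. Under the hypothesis of (b), the exponent in braces is at most $-(\frac12+\varepsilon-o(1))\ln T$. The square bracket is then at most $T^{-\varepsilon+o(1)}$, and the sum of \eqref{e:loose} over these $m$ is below $e^{-N/\sqrt T}$. This proves the statements about $\sigma$.

Almost all solutions thus lie in clusters of size at most $d^{N/\sqrt T}=N^{o(N)}$. The number of clusters is therefore between $XN^{-o(N)}$ and $X$. Theorem~\ref{t:count} and the Markov bound $X\le N\E(X)$ give the value of $\Sigma$. \hfill$\square$

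The complexity jumps from $0$ to the full entropy at $r_d$. Above $r_d$ no cluster holds a non-vanishing fraction of the solutions, so there is no condensation. Since $\lambda>p$, Eq.~\eqref{e:loose} also shows that the planted solution is outside any giant cluster on the non-empty interval $\rcr/k<r<\min\{\alpha/(kp),\rcr\}$.

\subsection{Organization of clusters}

Fix $r\in(\rcr/k,\rcr)$ and define
\begin{equation}
\gamma=\begin{cases}1-J(\rcr),& kr\le\rcr/q,\\ 1+\alpha-kpr,& kr\ge\rcr/q.\end{cases}
\end{equation}
This function of $r$ is continuous and strictly decreasing, and it tends to $1$ as $r\downarrow\rcr/k$. The convex function
\[
g(x)=\rcr x-r[1-(1-x)^k]
\]
has $g(0)=0$, $g'(0)<0$ and $g(1)>0$. Let $x_0$ be its unique zero in $(0,1)$. For $k=2$, $x_0=2-\rcr/r$.

\begin{theorem}\label{t:size}
Let $\alpha>1/k$ and fix a sufficiently small $\delta>0$. Almost all solutions $\sigma$ have the following properties.

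(a) No solution is at distance between $N^{\gamma+\delta}$ and $(x_0-\delta)N$ from $\sigma$.

(b) If $\gamma>0$, then the number of unfrozen variables, the diameter and the logarithm of the size of the cluster of $\sigma$ all lie between $N^{\gamma-\delta}$ and $N^{\gamma+\delta}$.

(c) If $\gamma<0$, then $\sigma$ is the only solution in its cluster.
\end{theorem}

It suffices to prove these statements w.h.p.\ in the planted model.

\emph{Upper bounds.} Take $z=\max\{q,\rcr/(kr)\}$ in \eqref{e:loose}. Then $(1-z)kr+\rcr\ln z=1-\gamma$, and the square bracket equals $eN^{\gamma+O(m/N)}/m$. For a small constant $c_0>0$, it is at most $eN^{-\delta/4}$ whenever $N^{\gamma+\delta/2}\le m\le c_0N$. So w.h.p.\ no loose set has a size in this range. This gives (c), the upper bounds in (b), and (a) up to distance $c_0N$.

For larger distances we first fix the scopes. Since $M/N\to\infty$, Hoeffding's inequality and a union bound over $2^N$ sets show that w.h.p.\ every set of $xN$ variables meets at least $M[1-(1-x)^k]-o(M)$ constraints. Given such scopes, the expected number of solutions at distance $xN$ from $\sigma$ is at most
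\[
2^Nd^{xN}q^{M[1-(1-x)^k]-o(M)}=N^{(\lambda g(x)+o(1))N}.
\]
On $[c_0,x_0-\delta]$ the function $g$ is negative and bounded away from zero. This proves (a).

\emph{Lower bounds.} Let $\gamma>0$, $s_*=\max\{\rcr,kqr\}$ and $j=\lceil s_*\ln N\rceil$. Direct substitution gives
\[
1-J(s_*)=\gamma+\lambda s_*-\alpha\ge\gamma .
\]
So w.h.p.\ there are $N^{1-J(s_*)-o(1)}$ variables of degree at most $j$. Looking only at the scopes, we can greedily select a fraction $1/(kj+1)$ of them such that no two share a constraint.

For a selected $v$, let $Y_v$ count the values other than $\sigma_v$ that satisfy all constraints of $v$. Given the scopes, the $Y_v$ are independent. Each is a sum of pairwise negatively correlated indicators, with mean at least $(1-o(1))dq^j$. As $dq^j\le1$,
\[
P(Y_v>0)\ge\frac{\E(Y_v)}{1+\E(Y_v)}\ge\frac{dq^j}{3}=N^{\alpha-\lambda s_*-o(1)} .
\]
Hence w.h.p.\ at least $N^{\gamma-o(1)}$ selected variables can be changed. Any subset of these changes can be made together. The cluster therefore contains a hypercube of dimension $N^{\gamma-o(1)}$, which gives all three lower bounds. \hfill$\square$

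Typical solutions thus become isolated exactly where $\gamma$ changes sign, if this happens below $\rcr$. The zero of $\gamma$ equals the value $(1+\alpha)/(kp)$ of Ref.~\cite{XZ} when $(1+\alpha)q/p\ge\rcr$. Otherwise it is strictly smaller.

\subsection{Dynamics in the connected phase}

A step of Glauber dynamics picks a uniformly random variable and gives it a uniformly random value among those that keep the assignment in $\cS$. The chain is reversible for the uniform measure $\mu$ on $\cS$.

For a set $B$ of variables, let $\sE_B$ be the conditional expectation given the values outside $B$. It is an orthogonal projection on $L^2(\mu)$. Put $V_B(f)=\|f-\sE_Bf\|^2$. The transition operator $N^{-1}\sum_v\sE_v$ is positive semidefinite, and the relaxation time is
\[
t_{\rm rel}=\sup_f\frac{N\Var(f)}{\sum_vV_v(f)} .
\]

\begin{theorem}\label{t:glauber}
Fix $0<r<\rcr/k$. Let $s_+>kr$ solve $J(s_+)=1$, and put $\zeta=\max\{0,\lambda s_+-\alpha\}$. Then w.h.p.
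\begin{equation}
t_{\rm rel}=N^{1+\zeta+o(1)} .
\end{equation}
In particular, the mixing time from the worst initial solution is at most $N^{2+\zeta+o(1)}$.
\end{theorem}

The last statement follows from the standard bound $t_{\rm rel}\ln(X/\delta)$ on the time needed to reach total variation distance $\delta$ \cite{LP}. The order constructed in Sec.~\ref{s:cl} gives an initial solution greedily, so solutions can be sampled almost uniformly in polynomial time. By Theorem~\ref{t:cluster}(b), the chain is not even irreducible for $\rcr/k<r<\rcr$.

The proof uses a criterion from the theory of quantum spin chains \cite{Knabe,FNW}. Leake and Oveis Gharan \cite{LO} give a closely related single-site criterion for classical spin systems. For sets of variables $B$ and $B'$, put $c(B,B')=\|\sE_B\sE_{B'}-\sE_{B\cup B'}\|$. This is zero if $B$ and $B'$ are disjoint and no constraint meets both.

\begin{lemma}\label{l:angle}
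Suppose that $\sum_{j\ne i}c(B_i,B_j)\le\vartheta<1$ for every $i$. Let $\Pi$ be the orthogonal projection onto the functions fixed by all $\sE_{B_i}$. Then $\sum_iV_{B_i}(f)\ge(1-\vartheta)\|f-\Pi f\|^2$.
\end{lemma}

\emph{Light and heavy variables.} The degree estimates show that w.h.p.\ the maximum degree is $\Delta_{\max}=(s_++o(1))\ln N$. Fix $s_1\in(kr,\rcr)$. Call a variable \emph{light} if its degree is at most $s_1\ln N$, and \emph{heavy} otherwise. Link two heavy variables if a chain of at most three constraints joins them, and call the resulting components \emph{groups}.

W.h.p.\ every group has at most $K=\lceil1/J(s_1)\rceil$ members. Indeed, a larger group yields a connected family of at most $3K$ constraints that covers $K+1$ heavy variables. The expected number of connected families of that size is $N^{1+o(1)}$. Given one of them, negative association bounds the probability that $K+1$ specified variables are heavy by $N^{-(K+1)J(s_1)+o(1)}$. The product tends to zero.

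From now on the instance is fixed and has these properties and those of Lemmas~\ref{l:graph}(i) and \ref{l:list}. We write $A\approx A'$ if $A/A'=1+O(N^{-c})$ for some constant $c>0$, uniformly in all choices. By Lemma~\ref{l:list}, any $j\le s_1\ln N+2$ tests at a variable are passed by $\approx dq^j$ values.

\emph{Counting extensions.} Let $W$ be a set of $O(\ln N)$ light variables, let $u\notin W$, and fix the values outside $W\cup\{u\}$. Suppose that $n(W)$ constraints meet $W$ and that $j$ of them contain $u$. Let $Z_y$ count the assignments to $W$ that satisfy these $n(W)$ constraints when $u$ has value $y$. For $y\neq y'$, let $Z_{yy'}$ count those that do so for both values. Then
\begin{equation}\label{e:ext}
Z_y\approx d^{|W|}q^{n(W)},\qquad Z_{yy'}\approx d^{|W|}q^{n(W)+j}.
\end{equation}
To see this, assign the variables of $W$ in turn, and check each constraint at its last variable in $W$. A constraint gives one test, except that in $Z_{yy'}$ it gives two if it contains $u$. Each variable receives at most $s_1\ln N+2$ distinct tests, and their number does not depend on the earlier choices. Multiplying the numbers of passing values gives \eqref{e:ext}.

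\emph{A block and a variable.} Let $B=H\cup W$ be a disjoint union, with $W$ as above and $H$ possibly empty. Suppose that $u\notin B$ shares no constraint with $H$, and that at most $s_1\ln N$ constraints containing $u$ avoid $W$. Condition $\mu$ on the values outside $B\cup\{u\}$. Let $D_u$ be the set of values of $u$ that satisfy its constraints avoiding $W$, so that $|D_u|\approx dq^{\deg u-j}$.

Sum \eqref{e:ext} over the assignments to $H$ that satisfy the constraints meeting $H$ but not $W$. None of these constraints involves $u$. We obtain two facts.
\begin{itemize}
\item[(F1)] The conditional law $\pi$ of $\sigma_u$ satisfies $\pi(y)\approx1/|D_u|$ for all $y\in D_u$.
\item[(F2)] Given $\sigma_u=y$, each other $y'\in D_u$ is compatible with $\sigma_B$ with probability $\approx q^j$.
\end{itemize}

Let $L_u$ be the largest number of values of $u$ that satisfy all its constraints, over all values of the other variables. Let $\mathcal K(y,y')$ be the probability that $u$ moves from $y$ to $y'$ when we resample $B$ and then resample $u$. By (F1) and (F2), for all $y,y'\in D_u$,
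\[
\mathcal K(y,y')\ge(1-O(N^{-c}))\frac{q^j}{L_u}\ge\kappa_u\pi(y'),\qquad\text{where }\kappa_u\approx\frac{dq^{\deg u}}{L_u}.
\]
Thus $\mathcal K$ is a mixture of an independent draw from $\pi$, with weight $\kappa_u$, and another Markov kernel. Its non-trivial eigenvalues are at most $1-\kappa_u$. The kernel $\mathcal K$ is the restriction of $\sE_B\sE_u\sE_B$ to functions of $\sigma_u$, so
\begin{equation}\label{e:angle}
c(B,\{u\})^2=\|\sE_B\sE_u\sE_B-\sE_{B\cup\{u\}}\|\le1-\kappa_u .
\end{equation}
For light $u$, Lemma~\ref{l:list} gives $\kappa_u\approx1$, so $c(B,\{u\})$ is polynomially small. For any $u$ it gives
\[
\kappa_u\ge\kappa:=\frac{\min\{1,dq^{\Delta_{\max}}\}}{4\Lambda}=N^{-\zeta+o(1)} .
\]

\emph{Light sets.} Let $W$ be any set of light variables. Each has $O(\ln N)$ neighbors, so by \eqref{e:angle} Lemma~\ref{l:angle} applies to the singletons of $W$ with $\vartheta=o(1)$. Lemma~\ref{l:conn} identifies $\Pi$ with $\sE_W$. Hence
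\begin{equation}\label{e:light}
V_W(f)\le2\sum_{v\in W}V_v(f).
\end{equation}
The same proof applies after deleting any constraints, with lightness measured in the smaller instance.

\emph{Heavy blocks.} Let $H$ be a group, and let $W$ be the set of its neighbors outside $H$. These are light, and there are $O(\ln N)$ of them. Put $B=H\cup W$, and condition on the values outside $B$.

Every constraint that meets $H$ either lies in $H$ or meets $W$. By \eqref{e:ext}, the law $\nu$ of $\sigma_H$ is pointwise $\approx\nu_0$, the uniform measure on the assignments that satisfy the constraints contained in $H$. In that smaller instance all degrees are at most $2K$, so \eqref{e:light} holds for $\nu_0$ with $H$ in place of $W$. Both sides of \eqref{e:light} are infima of integrals of squares, so it holds for $\nu$ with the constant $3$.

Apply this to $\sE_Wf$, which is a function of $\sigma_H$, and average over the conditioning. The result is
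\[
V_B(f)=V_W(f)+\|\sE_Wf-\sE_Bf\|^2\le V_W(f)+3\sum_{u\in H}\|\sE_Wf-\sE_{W\cup\{u\}}f\|^2\le V_W(f)+3\sum_{u\in H}V_{W\cup\{u\}}(f).
\]
For $u\in H$, at most $2K$ constraints containing $u$ avoid $W$. So \eqref{e:angle} applies to the block $W$ and gives $c(W,\{u\})\le1-\kappa/2$. Lemma~\ref{l:angle} for these two sets yields
\[
V_{W\cup\{u\}}(f)\le\frac2\kappa\bigl[V_W(f)+V_u(f)\bigr].
\]
Together with \eqref{e:light} and $|H|\le K$, this gives
\begin{equation}\label{e:heavy}
V_B(f)\le O(1/\kappa)\sum_{v\in B}V_v(f).
\end{equation}

\emph{The whole system.} Partition the variables into the heavy blocks $H\cup W$ and the remaining singletons. By the definition of groups, two heavy blocks are disjoint and no constraint meets both. Each remaining variable is light and shares no constraint with any group. Every part thus interacts with $O(\ln^2N)$ others, and \eqref{e:angle} makes each coefficient polynomially small.

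By Theorem~\ref{t:cluster}(a), only constants are fixed by the projections of all parts. Lemma~\ref{l:angle} and \eqref{e:heavy} now give $\Var(f)\le O(1/\kappa)\sum_vV_v(f)$. Therefore $t_{\rm rel}\le N^{1+\zeta+o(1)}$.

\emph{Lower bound.} Take $f=\sigma_u/d$, so that $V_v(f)=0$ for $v\ne u$. If $u$ is light, then $f$ is not constant, and $V_u(f)\le\Var(f)$ gives $t_{\rm rel}\ge N$.

If $\zeta>0$, let $u$ have maximum degree. It is heavy, and we use (F1) and (F2) with the block $W$ of light neighbors of its group. By (F1), $\sigma_u$ is conditionally almost uniform on a set of at least $dq^{2K}/2$ integers. So $\Var(f)$ is bounded below by a positive constant. By (F2), $u$ has a second admissible value with probability $O(dq^{\Delta_{\max}-2K})=N^{-\zeta+o(1)}$. This probability bounds $V_u(f)$, so $t_{\rm rel}\ge N^{1+\zeta-o(1)}$. \hfill$\square$

\section{Conclusion and discussion}\label{s:end}

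For every choice of $k$, $\alpha$ and $p$, model RB has one cluster and polynomial mixing for $r<\rcr/k$. It has $N^{(\alpha-\lambda r+o(1))N}$ clusters for $\rcr/k<r<\rcr$, and no solution for $r>\rcr$. Connectivity is lost, typical solutions freeze, and backtrack-free search fails at the same limiting density. In particular, freezing begins before the point $\hat r$ suggested in Ref.~\cite{XZLG}.

Our size bounds above the transition concern the clusters that hold almost all solutions. They do not exclude rare large clusters, and the size of the largest one remains open. Theorem~\ref{t:size} still assumes $\alpha>1/k$, because the transfer from the planted model that we have for smaller $\alpha$ is too coarse at that scale.

Theorem~\ref{t:glauber} leaves a factor $N^{1+o(1)}$ between the lower and upper bounds on the mixing time. We also prove nothing about algorithms that move outside $\cS$. It would be interesting to know whether any of them finds a solution in polynomial time for some fixed $r>\rcr/k$.

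\appendix

\section{Proof of Lemma~\ref{l:graph}}

The expected number of pairs of variables that share three constraints is $O(N^2(M/N^2)^3)=o(1)$.

Let $|U|=u=xN$. There are at most $(e/x)^u$ such sets, and $e(U)$ is binomial with mean at most $Mx^2=\Delta xu/k$. Hence $P(e(U)\ge2u)\le(e\Delta x)^{2u}$. The union bound for size $u$ is $(e^3\Delta^2x)^u$, whose sum over $1\le u\le N^{1-b}$ tends to zero. This proves (i).

In (ii), the mean of $e(U)$ is at most $\varrho\,yu/k$, where $\varrho=\min\{1-\tau,2x\}$. Chernoff's bound gives
\[
P(k\,e(U)\ge yu)\le\exp\Bigl[-\frac{yu}{k}(\varrho-1-\ln\varrho)\Bigr].
\]
If $x\ge1/100$, then $\varrho-1-\ln\varrho\ge\tau^2/2$ and $\ln(e/x)\le6$. If $x<1/100$, then $\varrho-1-\ln\varrho\ge-\ln(2ex)\ge\frac12\ln(e/x)$. In both cases $\varrho-1-\ln\varrho\ge\tau^2\ln(e/x)/12$. The union bound is therefore at most
\[
\sum_{u\ge1}\exp\Bigl[-u\Bigl(\frac{\tau^2y}{12k}-1\Bigr)\Bigr]=o(1).
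\]

\section{Proof of Lemma~\ref{l:list}}

Fix the scopes, and suppose first that tuples are forbidden independently with probability $p$. Distinct tests at $v$ inspect disjoint sets of pairs (constraint, tuple). So $L$ is binomial with parameters $d$ and $q^j$. By Bernstein's inequality, the stated bound fails with probability at most $2e^{-\Lambda/2}$.

To return to model RB, condition each of the at most $j$ constraints involved on $|Q_a|=pd^k$. This is the most likely of $d^k+1$ possible sizes. The conditioning thus increases probabilities by a factor at most $(d^k+1)^j=e^{O(\ln^2N)}$. There are $e^{O(\ln^2N)}$ choices of the variable and the tests, and $\Lambda\gg\ln^2N$, so a union bound finishes the proof.

\section{Proof of Lemma~\ref{l:angle}}

Put $P_i=I-\sE_{B_i}$ and $c_{ij}=c(B_i,B_j)$. By Jordan's lemma on two projections, $L^2(\mu)$ is an orthogonal sum of subspaces of dimension one or two that are invariant and irreducible under $P_i$ and $P_j$. On a one-dimensional piece, $P_iP_j\ge0$.

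On a two-dimensional piece, $P_i$ and $P_j$ project onto two lines at some angle $\phi$, and so do their complements. The projection $\sE_{B_i\cup B_j}$ vanishes there, so $\cos\phi\le c_{ij}$. The eigenvalues of $P_i+P_j$ on this piece are $1\pm\cos\phi$. On every piece we therefore have
\[
P_iP_j+P_jP_i=(P_i+P_j)^2-(P_i+P_j)\ge-c_{ij}(P_i+P_j).
\]
Summing over pairs shows that $G=\sum_iP_i$ satisfies $G^2\ge(1-\vartheta)G$. So every non-zero eigenvalue of $G$ is at least $1-\vartheta$. The kernel of $G$ is the range of $\Pi$, which proves the lemma.

\end{document}
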